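\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{natbib}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{{(r)}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title{Uniform Moment Bounds and Product-Form Limits for Stochastic Processing Networks in Multi-scale Heavy Traffic}
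\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove uniform steady-state moment bounds and a product-form limit for stochastic processing networks in multi-scale heavy traffic. The results cover any policy whose mean drift is constant on finitely many cones and whose fluid model is Lipschitz in cumulative perturbations. This class contains the maximum pressure policies, with any number of bottlenecks, as well as generalized Jackson networks. The $M$th moment bound holds at all loads when the primitives have $M+1$ moments. The limit, a vector of independent exponentials with explicit means, needs two moments and a unique static plan. We also give a two-station multiclass first-in-first-out network whose multi-scale limit is not of product form. These results address the question of \citet{DaiGlynXu2023} on how far the product form extends. The proofs are pathwise and rest on a dilation argument for the fluid model.
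\end{abstract}

\section{Introduction}
The formula of \citet{Jack1957} makes the stationary queue lengths of an exponential network independent, so that the network can be analyzed one station at a time. Independence is lost in a generalized Jackson network (GJN), where interarrival and service times have general distributions. It is usually absent from the conventional heavy traffic limit as well \citep{GamaZeev2006,BudhLee2009}. \citet{DaiGlynXu2023} discovered that it returns in multi-scale heavy traffic, where the stations approach full load at widely separated rates. Their proof rests on the uniform moment bounds of \citet{GuanChenDai2024}. The product form has since been obtained for static priority networks, given a moment bound \citep{DaiHuo2024}, and for classes of reflecting Brownian motions \citep{GuanChenDaiGlyn2025}. \citet{ChenDaiGuan2025} prove process-level versions for GJNs. \citet{DaiGlynXu2023} ask whether the phenomenon extends to stochastic processing networks (SPNs), in which activities share resources, and routing and scheduling respond to congestion \citep{DaiHarr2020}.

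We prove that it does under a large class of policies, and that it can fail under first-in-first-out (FIFO) service. The class is defined by two properties: the mean drift is constant on finitely many cones, and the fluid model depends in a Lipschitz way on cumulative perturbations. Let $\K(\eta)$ be the set of states where the fluid model admits a velocity of length at most $\eta$. If the primitives have $M+1$ moments, the steady-state queue length vector $Z$ satisfies
\begin{equation}\label{eq:intro}
\sup_{0<\eta\le 1}\E\left[\big(\eta\,\dist(Z,\K(\eta))\big)^M\right]\le C,
\end{equation}
with a constant that does not depend on the loads. This is a state space collapse on every scale at once. In multi-scale heavy traffic the sets $\K(\eta)$ form a chain of cones. We show that the coordinates of $Z$ in the Gram--Schmidt basis of this chain converge, after scaling, to independent exponential random variables. In the FIFO counterexample, the heavily loaded station acts as a random delay line, and its queue length determines the variability seen by the other station.

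The main application is to maximum pressure policies, also called MaxWeight or back-pressure \citep{TassEphr1992,DaiLin2005}. Their heavy traffic behavior is well understood when there is one bottleneck \citep{Stol2004,DaiLin2008,EryiSrik2012}. With several bottlenecks on a common scale, \citet{MaguSrik2016} and \citet{HurtMagu2022} compute certain linear combinations of the mean queue lengths. We know of no earlier multi-scale result for these policies. Here the whole limit distribution is explicit, for any capacity polytope and any nonsingular noise covariance. For GJNs, our theorems recover the moment bound of \citet{GuanChenDai2024} and the limit of \citet{DaiGlynXu2023}.

\citet{GuanChenDai2024} insert test functions built from the routing matrix into the basic adjoint relationship. Our argument instead compares sample paths with fluid paths, as \citet{BudhLee2009} do on a single scale. To reach all scales, we show that a fluid path started near a slow state soon becomes slow itself. The proof localizes the dilation argument of \citet{BeniCran1981}. The Lipschitz property then also produces the workload vectors, by a separation argument. Limits are derived from state space collapse in the manner of \citet{Bram1998} and \citet{Will1998}, and independence comes from the separation of time scales, as in \citet{ChenDaiGuan2025}. For MaxWeight, a Lipschitz estimate and its use for state space collapse are due to \citet{SharTsitGole2020}. We prove the version that we need with a norm of the kind introduced by \citet{DupuIshi1991}.

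Section~\ref{sec:setting} defines the model and states the moment bound (Theorem~\ref{thm:moment}), the product-form limit (Theorem~\ref{thm:product}), their applications, and the counterexample (Theorem~\ref{thm:fifo}). Section~\ref{sec:sketch} states the two estimates behind the main theorems and outlines their use. Section~\ref{sec:proof} contains the proofs.

\section{Problem Setting and Main Results}\label{sec:setting}

\subsection{Stochastic Processing Network and Multi-Scale Heavy Traffic}
Norms and distances are Euclidean, and a prime denotes the transpose. We write $a\asymp b$ if $a/b$ stays between two positive constants.

The network has $d$ buffers and a finite set $\I$ of activities. Activity $i$ has a rate $\mu_i\ge0$, positive i.i.d.\ durations $\{T_i(k)\}$ of mean one, and bounded i.i.d.\ jump vectors $\{\phi_i(k)\}$ in $\Z^d$ of mean $\bar\phi_i$. All these sequences are independent, and $T_i,\phi_i$ denote generic terms. An external arrival, for instance, adds a job to one buffer. A service removes a job from one buffer and may add one to another, chosen at random.

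A policy is a map $\beta:\Z_+^d\to\A$, where $\A\subset[0,1]^{\I}$ is a compact convex set of feasible allocations. The number $\beta_i(z)$ is the effort given to activity $i$ when the queue length vector is $z$. External arrivals always receive effort one.

\paragraph{Markov process.} Let $Z(t)$ be the queue length vector and $R_i(t)$ the residual duration of activity $i$. The residual decreases at rate $\mu_i\beta_i(Z(t))$, so interrupted work is resumed. When it reaches zero, the next jump vector of activity $i$ is added to $Z$, and $R_i$ is reset to the next duration. We consider policies that keep $Z(t)$ in $\Z_+^d$. The process $(Z(t),R(t))$ is Markov, and we take it to be right-continuous. Its mean drift is
\[
b(z)=\sum_{i\in\I}\mu_i\beta_i(z)\bar\phi_i .
\]

\paragraph{Fluid model.} Let $\HH$ be a finite set of hyperplanes $h=\{x:n_h'x=0\}$, with $|n_h|=1$, that includes the coordinate hyperplanes. A \emph{cell} is a maximal set on which the sign ($+$, $-$ or $0$) of every $n_h'x$ is constant. Cells are relatively open convex cones, and $\{0\}$ is one of them.

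\begin{assumption}[Conewise constant drift]\label{ass:cone}
There are a closed union of cells $\X$, nonempty compact convex sets $F(x)\subset\R^d$ for $x\in\X$, and a map $\chi:\Z_+^d\to\X$ with $|\chi(z)-z|\le\Delta$, such that
\begin{enumerate}[(a)]
\item $F(x)\subset F(y)$ whenever $y$ lies in the closure of the cell of $x$;
\item $b(z)\in F(\chi(z))$ for all $z\in\Z_+^d$.
\end{enumerate}
\end{assumption}
By (a), $F$ is constant on each cell $\sigma$, and we write $F(\sigma)$ for its value. The map $\chi$ allows for bounded thresholds. A \emph{perturbed path} is a pair $(x,\zeta)$ of right-continuous functions with left limits such that $x$ takes values in $\X$ and
\begin{equation*}
x(t)=x(0)+\int_0^t f(\tau)\,d\tau+\zeta(t),\qquad f(\tau)\in F(x(\tau))\ \text{for almost all }\tau .
\end{equation*}
If $\zeta=0$, we call $x$ a \emph{fluid path}.

\begin{assumption}[Lipschitz property]\label{ass:lip}
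A fluid path starts from every point of $\X$. There is $\Lambda\ge1$ such that any two perturbed paths on $[0,t]$ satisfy
\begin{equation}\label{eq:lip}
|x(t)-\tilde x(t)|\le\Lambda\Big(|x(0)-\tilde x(0)|+\sup_{\tau\le t}|\zeta(\tau)-\tilde\zeta(\tau)|\Big).
\end{equation}
\end{assumption}

\begin{assumption}[Stability]\label{ass:stat}
The Markov process has a stationary distribution.
\end{assumption}
We fix one, start the process from it, and write $Z$ for $Z(0)$. Sufficient conditions for Assumption~\ref{ass:stat} are given by \citet{Dai1995} and \citet{DaiHarr2020}. The \emph{speed} of a state and the \emph{slow sets} are
\[
s(x)=\min\{|f|:f\in F(x)\},\qquad \K(\eta)=\{x\in\X:s(x)\le\eta\}.
\]
Each slow set is a closed union of cells.

\paragraph{Multi-scale heavy traffic.} Consider a family of networks indexed by $r\downarrow0$. The rates $\mu^\uu$ and the sets $F^\uu(x)$ depend on $r$. The durations, the jump vectors, and $\A,\HH,\X,\Delta,\Lambda$ do not. We often omit the index.

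\begin{assumption}[Multi-scale heavy traffic]\label{ass:multi}\leavevmode
\begin{enumerate}[(a)]
\item There are positive scales $\eps_0=1,\eps_1^\uu,\dots,\eps_J^\uu$ with $\eps_m/\eps_{m-1}\to0$, a constant $c_0\in(0,1)$, and fixed convex polyhedral cones $\X\supset K_0\supset\dots\supset K_J=\{0\}$, each a facet of the preceding one, such that
\[
s\ge c_0\ \text{ on }\X\setminus K_0,\qquad c_0\eps_m\le s\le\eps_m/c_0\ \text{ on }K_{m-1}\setminus K_m,\quad 1\le m\le J .
\]
\item $\mu^\uu\to\mu^*$, and exactly one $\beta^*\in\A$ solves $\sum_i\mu_i^*\beta_i^*\bar\phi_i=0$.
\end{enumerate}
\end{assumption}
Part (a) says that the fluid model drains at $J$ separate speeds. Section~\ref{subsec:ex} expresses it in terms of loads. Part (b) is the usual requirement of a unique static plan \citep{DaiLin2008}. When the durations have finite variances, the nominal covariance matrix is
\[
\Gamma=\sum_{i\in\I}\mu_i^*\beta_i^*\Gamma_i,\qquad \Gamma_i=\operatorname{Cov}(\phi_i)+\operatorname{Var}(T_i)\,\bar\phi_i\bar\phi_i' .
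\]

\paragraph{Workload vectors.} Let $V_m$ be the linear span of $K_m$. Let $v_m$ be the unit vector in $V_{m-1}$ that is orthogonal to $V_m$ and satisfies $v_m'x\ge0$ on $K_{m-1}$. Thus $v_{m+1},\dots,v_J$ is an orthonormal basis of $V_m$. Let $\sigma_m$ be the cell that contains $v_J+tv_{J-1}+\dots+t^{J-m-1}v_{m+1}$ for all small $t>0$, with $\sigma_J=\{0\}$. We call $u_m\in\R^d$ a \emph{workload vector} of level $m$, with \emph{slack} $\delta_m$, if $u_m-v_m$ is orthogonal to $V_{m-1}$ and
\begin{equation}\label{eq:workload}
u_m'f=-\delta_m\quad\text{for }f\in F(\sigma_{m-1}),\qquad u_m'g\ge-\delta_m\quad\text{for }g\in F(\sigma_m).
\end{equation}

\begin{lemma}\label{lmm:workload}
Under Assumptions~\ref{ass:cone}--\ref{ass:multi}, for small $r$ and $1\le m\le J$, there is a workload vector with $|u_m|\le\Lambda$. The slack does not depend on the choice of workload vector, and $\delta_m\asymp\eps_m$.
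\end{lemma}

\subsection{Main Results: Uniform Moment Bounds and Product-Form Limit}
The first theorem concerns a single network and makes no heavy traffic assumption.

\begin{theorem}\label{thm:moment}
Suppose that Assumptions~\ref{ass:cone}--\ref{ass:stat} hold, that $M\ge1$ is a real number, and that $\E[T_i^{M+1}]<\infty$ for all $i$. Then $s(0)=0$, and
\[
\E\left[\big(\eta\,\dist(Z,\K(\eta))\big)^M\right]\le C\qquad\text{for all }\eta\in(0,1].
\]
The constant $C$ depends only on $M,\HH,\Lambda,\Delta,|\I|$ and on upper bounds for $\mu_i$, $|\phi_i|$ and $\E[T_i^{M+1}]$.
\end{theorem}
The order $M+1$ cannot be lowered, even for the $M/G/1$ queue. Under Assumption~\ref{ass:multi} we have $K_m=\K(c_0\eps_m/2)$ for small $r$, and so
\begin{equation}\label{eq:flagmoment}
\limsup_{r\to0}\E\left[\big(\eps_m\dist(Z^\uu,K_m)\big)^M\right]<\infty,\qquad 0\le m\le J .
\end{equation}
In particular, $Z^\uu$ differs from $\sum_m(v_m'Z^\uu)v_m$ by a term that is bounded in probability. The second theorem gives the joint law of these coordinates.

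\begin{theorem}\label{thm:product}
Suppose that Assumptions~\ref{ass:cone}--\ref{ass:multi} hold and that $\E[T_i^2]<\infty$ for all $i$. Let $u_1,\dots,u_J$ be workload vectors that stay bounded as $r\to0$ and satisfy $\liminf_r u_m'\Gamma u_m>0$. Then
\[
\left(\frac{2\delta_m}{u_m'\Gamma u_m}\,v_m'Z^\uu\right)_{1\le m\le J}\ \Rightarrow\ (E_1,\dots,E_J)\qquad\text{as }r\to0,
\]
where $E_1,\dots,E_J$ are independent exponential random variables of mean one. If $\E[T_i^{M+1}]<\infty$ for all $i$ and some $M>1$, the mixed moments of total order less than $M$ also converge.
\end{theorem}
The variance condition is automatic when $\Gamma$ is positive definite. Theorem~\ref{thm:product} does not treat several bottlenecks on a common scale. Neither theorem covers policies, such as proportional fairness, whose drift varies continuously with the direction of $z$.

\subsection{Maximum Pressure Policies, GJNs and FIFO Networks}\label{subsec:ex}

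\paragraph{Maximum pressure policies.} Let $\A$ be a polytope, and let only the arrival rates depend on $r$. Write $\lambda=\sum\mu_i\bar\phi_i$, summed over the arrival activities. The capacity polytope $\C$ consists of the vectors $-\sum\mu_i\beta_i\bar\phi_i$, summed over the other activities, as $\beta$ ranges over $\A$. We assume that $\C$ has nonempty interior. Let $\C(x)$ be the face of $\C$ on which the pressure $x'c$ is maximal. A maximum pressure policy is one that satisfies $\lambda-b(z)\in\C(\chi(z))$ for a map $\chi$ with $|\chi(z)-z|\le\Delta$. Ties may be broken in any way.

Such a policy exists, for example, if each processing activity removes one job from one buffer and can be switched off freely. Take $\chi_j(z)=(z_j-|\I|)^+$. An activity that draws from a buffer with $\chi_j(z)=0$ has nonpositive pressure and need not be used. See \citet{DaiLin2005} for other cases.

\begin{proposition}\label{prop:mp}
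Every maximum pressure policy satisfies Assumptions~\ref{ass:cone} and~\ref{ass:lip} with $\X=\R^d$ and $F(x)=\lambda-\C(x)$. The set $\HH$ and the constant $\Lambda$ depend only on $\C$.
\end{proposition}

Theorem~\ref{thm:moment} therefore holds uniformly over all bounded arrival rates for which the network is stable. The multi-scale condition becomes a condition on distances to the facets of $\C$.

\begin{corollary}\label{cor:mp}
Let $\emptyset=\G_{-1}\subset\G_0\subset\dots\subset\G_J=\C$ be faces with $\dim\G_m=d-J+m$ for $m\ge0$. Let $\eps_0=1$ and $\eps_m/\eps_{m-1}\to0$. Suppose that $\lambda^\uu\in\C$ and that, for $0\le m\le J$, the hyperplane of each facet containing $\G_{m-1}$ but not $\G_m$ is at distance $\asymp\eps_m$ from $\lambda^\uu$. Then Assumption~\ref{ass:multi}(a) holds, with $K_m$ the normal cone of $\G_m$. One can take $u_m=v_m$, and $\delta_m=v_m'(c-\lambda^\uu)$ for any $c\in\G_{m-1}$.
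\end{corollary}

The cones need not be simplicial. When they are, the limit takes a familiar form. Suppose that $\lambda^\uu$ tends to a point on exactly $J$ facets $\{a_m'c=1\}$ with linearly independent normals, and that the loads $\rho_m=a_m'\lambda^\uu$ satisfy $1-\rho_m\asymp\eps_m$. Let $\tilde a_m$ be the component of $a_m$ orthogonal to $a_{m+1},\dots,a_J$. Then $v_m=\tilde a_m/|\tilde a_m|$ and $|\tilde a_m|\delta_m/(1-\rho_m)\to1$. Theorem~\ref{thm:product} becomes
\begin{equation}\label{eq:kingman}
\Big((1-\rho_m)\,\tilde a_m'Z^\uu\Big)_{1\le m\le J}\ \Rightarrow\ \Big(\tfrac12\,\tilde a_m'\Gamma\tilde a_m\;E_m\Big)_{1\le m\le J}.
\end{equation}

In an $n\times n$ input-queued switch, for instance, the normals are the indicator matrices $\mathrm{row}_k$ and $\mathrm{col}_\ell$ of the ports. Suppose that all limiting arrival rates are positive, and that at least one input and one output stay subcritical. If the $m$th critical port is input $k$, and the more heavily loaded ports are the inputs in $A$ and the outputs in $B$, then \eqref{eq:kingman} holds with
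\[
\tilde a_m=\mathrm{row}_k-\frac{n}{n^2-|A||B|}\sum_{\ell\in B}\mathrm{col}_\ell+\frac{|B|}{n^2-|A||B|}\sum_{j\in A}\mathrm{row}_j .
\]
The formula for an output is symmetric.

\paragraph{Generalized Jackson networks.} Consider a GJN with $d$ stations, routing matrix $P$, and nominal arrival rates $\lambda_j$ with $0<\lambda_j<\mu_j$. Take $\X=\R_+^d$, $\chi(z)=z$, and
\[
F(x)=\big\{(I-P')(\lambda-y):\ 0\le y_j\le\mu_j,\ \text{with }y_j=\mu_j\text{ if }x_j>0\big\}.
\]
Perturbed paths solve the Skorokhod problem with reflection matrix $I-P'$. Its solution map is Lipschitz, with a constant that depends only on $P$ \citep[Chapter 7]{ChenYao2001}. Fluid paths exist by the viability theorem \citep[Chapter 4]{AubiCell1984}. Since $s(x)\asymp\max\{\mu_j-\lambda_j:x_j>0\}$, Theorem~\ref{thm:moment} bounds $\E[((\mu_j-\lambda_j)Z_j)^M]$ for every $j$.

If $\mu_j-\lambda_j=r^j$, then Assumption~\ref{ass:multi} holds with $J=d$ and $K_m=\{x\ge0:x_1=\dots=x_m=0\}$, and $v_m'Z=Z_m$. Let $w_{jm}$ be the probability that a job leaving station $j$ reaches station $m$ before any station with a larger index. Then $u_m=(w_{1m},\dots,w_{m-1,m},1,0,\dots,0)'$ satisfies \eqref{eq:workload} with $\delta_m=(1-w_{mm})r^m-\sum_{j>m}w_{jm}r^j$. This is the vector in the test functions of \citet{GuanChenDai2024}, and Theorem~\ref{thm:product} gives the limit of \citet{DaiGlynXu2023}.

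\paragraph{A FIFO network without product form.} Two stations serve jobs in order of arrival. Station $j$ has constant service time $1/(1+r^j)$. A first stream brings one job per unit of time. Each of its jobs tosses a fair coin, and either goes directly to station 1 or makes a detour through station 2 on the way. A second stream brings one job every two units of time, and its jobs visit only station 2. Both stations have arrival rate one, so $\mu_j-\lambda_j=r^j$, as above. The network is feedforward. We give the arrival pattern a uniform random phase and use the stationary regime constructed by \citet{Loyn1962}.

\begin{theorem}\label{thm:fifo}
Let $\mathcal B$ be a standard Brownian motion, let $W$ be an independent exponential random variable of mean $1/8$, and put
\[
H(w)=\sup_{t\ge0}\Big\{\tfrac12\mathcal B(t)-\tfrac14\big[\mathcal B(w+t)-\mathcal B(w)\big]-t\Big\}.
\]
Then $(rZ_1^\uu,r^2Z_2^\uu)\Rightarrow(H(W),W)$, and $H(W)$ is not independent of $W$.
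\end{theorem}

This network is not a GJN, because routing after station 2 depends on the stream. The delay at station 2 is of order $r^{-2}$, which is also the relaxation time of station 1. Each coin toss reaches station 1 twice, first as a missing job and then as a late one. The delay decides how far the two effects cancel.

\section{Sketch of Proof}\label{sec:sketch}
We view the stationary process as a perturbed path. Section~\ref{subsec:two} states one estimate for fluid paths and one for the perturbation. Section~\ref{subsec:outline} explains how they combine.

\subsection{Fluid and Noise Estimates}\label{subsec:two}
\begin{lemma}\label{lmm:fluid}
Suppose that Assumptions~\ref{ass:cone} and~\ref{ass:lip} hold. Let $y\in\X$ and $t>0$.
\begin{enumerate}[(a)]
\item Every perturbed path satisfies
\[
|x(t)-y|\le\Lambda\Big(|x(0)-y|+s(y)t+\sup_{\tau\le t}|\zeta(\tau)|\Big).
\]
\item There is $C_1\ge1$, depending only on $\HH$ and $\Lambda$, such that every fluid path satisfies
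\[
s(x(t))\le C_1\left(s(y)+\frac{|x(0)-y|}{t}\right).
\]
\end{enumerate}
\end{lemma}

For the stationary process, put
\[
X(t)=\chi(Z(t)),\qquad \zeta(t)=X(t)-X(0)-\int_0^tb(Z(\tau))\,d\tau,\qquad \omega(t)=\sup_{\tau\le t}|\zeta(\tau)| .
\]
By Assumption~\ref{ass:cone}(b), $(X,\zeta)$ is a perturbed path. Let $\bar\mu$ bound all the rates. The work done on activity $i$ is
\[
B_i(t)=\mu_i\int_0^t\beta_i(Z(\tau))\,d\tau\le\bar\mu t .
\]
Label the first jump of activity $i$ as $\phi_i(0)$, and the later durations and jumps by $k=1,2,\dots$. Define
\[
N_i(t)=\max\Big\{n:\sum_{k=1}^nT_i(k)\le t\Big\},\qquad \xi_i(t)=\sum_{k=1}^{N_i(t)}\phi_i(k)-t\bar\phi_i .
\]
The processes $\xi_i$ are independent of each other and of the initial state. Separating the first completion of each activity from the later ones gives
\begin{equation}\label{eq:noise}
\Big|\zeta(t)-\sum_i\xi_i\big((B_i(t)-R_i(0))^+\big)\Big|\le C\Big(1+\sum_iR_i(0)\wedge B_i(t)\Big).
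\end{equation}
Here and in Sections~\ref{subsec:pnoise} and~\ref{subsec:pmoment}, constants depend only on the quantities listed in Theorem~\ref{thm:moment}.

\begin{lemma}\label{lmm:noise}
Under the hypotheses of Theorem~\ref{thm:moment}, for $t,x>0$ and $a\ge1$,
\begin{align}
\P\big(R_i(0)\wedge B_i(t)>2x\big)&\le\frac{\bar\mu t}{x}\,\E[(T_i-x)^+],\label{eq:residual}\\
\int_0^\infty y^{M-1}\,\P\big(\omega(ay)>y\big)\,dy&\le Ca^M.\label{eq:omega}
\end{align}
\end{lemma}

\subsection{Sketch of the Main Proofs}\label{subsec:outline}
\paragraph{Moment bound.} The speed takes finitely many values, so we can lower $\eta$ by a bounded factor until $\K(\eta)=\K(2C_1\eta)$. By Lemma~\ref{lmm:fluid}(b), a fluid path at distance $D$ from this set is inside it at time $D/\eta$. By \eqref{eq:lip}, the network then misses the set by at most a multiple of the noise accumulated on the way. Stationarity turns this into a recursion for the tail of the distance, which Lemma~\ref{lmm:noise} sums.

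\paragraph{Product form.} We use downward induction on $m$, and observe the network for a time of order $\delta_m^{-2}$. The coordinates with index above $m$ hardly move on their own scales, and by induction they are far from zero. The coordinates with index below $m$ are negligible throughout. These two facts confine $X$ to the region where \eqref{eq:workload} describes the drift of $u_m'X$. Hence $u_m'X$ behaves as a one-dimensional reflecting Brownian motion, driven by noise that is independent of the initial state. Its equilibrium is exponential whatever the values of the slower coordinates.

\section{Proof Details}\label{sec:proof}

\subsection{Proof of Lemma~\ref{lmm:fluid}}
Take $g\in F(y)$ with $|g|=s(y)$. The constant path $y$ is a perturbed path with perturbation $-gt$, so (a) follows from \eqref{eq:lip}.

For (b), put $\rho=\Lambda(|x(0)-y|+s(y)t)$. By (a), $|x(\tau)-y|\le\rho$ on $[0,t]$. If $\rho=0$, then $x(t)=y$ and $s(y)=0$, so assume $\rho>0$. Let $\HH_0$ be the set of hyperplanes in $\HH$ that meet the closed ball of radius $2\rho$ about $y$. Let $\bar y$ be the point of $\bigcap_{h\in\HH_0}h$ nearest to $y$, with $\bar y=y$ if $\HH_0$ is empty. The distance to this intersection and $\max_{h\in\HH_0}|n_h'\,\cdot\,|$ are seminorms with the same kernel, and hence are equivalent. As $\HH$ has finitely many subsets, $|\bar y-y|\le C_0\rho$ for a constant $C_0$ that depends only on $\HH$.

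For $a>1$, dilate the path about $\bar y$:
\[
x_a(\tau)=\bar y+a\big(x(\tau/a)-\bar y\big),\qquad 0\le\tau\le t .
\]
If $a$ is close to one, $x_a$ stays in the ball of radius $2\rho$. Then $x_a(\tau)$ and $x(\tau/a)$ lie in the same cell, because the hyperplanes in $\HH_0$ pass through $\bar y$ and the others miss the ball. So $x_a$ is a fluid path, and \eqref{eq:lip} gives
\[
|x_a(t)-x(t)|\le\Lambda(a-1)|x(0)-\bar y| .
\]
We also have the identity
\[
a\big(x(t)-x(t/a)\big)=(a-1)\big(x(t)-\bar y\big)-\big(x_a(t)-x(t)\big).
\]
Together they yield
\begin{equation}\label{eq:velocity}
\frac{|x(t)-x(t/a)|}{t-t/a}\le\frac{(1+\Lambda)(1+C_0)\rho}{t}.
\end{equation}
For $\tau$ close to $t$, the point $x(t)$ lies in the closure of the cell of $x(\tau)$, so $F(x(\tau))\subset F(x(t))$. By convexity, the average velocity over $[t/a,t]$ belongs to $F(x(t))$ when $a$ is close to one. Hence \eqref{eq:velocity} bounds $s(x(t))$. \qed

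\subsection{Proof of Lemma~\ref{lmm:noise}}\label{subsec:pnoise}
Let $U(t)=\int_0^t\mathbf 1(R_i(\tau)>x)\,dB_i(\tau)$. By stationarity, $\E[U(t)]=t\,\E[U(1)]$. On the other hand,
\[
U(t)\le R_i(0)\wedge\bar\mu t+\sum_{k=1}^{N_i(\bar\mu t)+1}(T_i(k)-x)^+ .
\]
Take expectations, divide by $t$, and let $t\to\infty$. The first term vanishes by dominated convergence. Wald's identity and the elementary renewal theorem then give $\E[U(1)]\le\bar\mu\,\E[(T_i-x)^+]$. If $R_i(0)\wedge B_i(t)>2x$, then $U(t)\ge x$. Markov's inequality proves \eqref{eq:residual}.

For \eqref{eq:omega} we use the Fuk--Nagaev inequality in its maximal form \citep{Naga1979}. For i.i.d.\ centered real random variables $Y_k$ and $p\ge1$, it gives
\begin{equation}\label{eq:FN}
\P\Big(\max_{j\le n}|Y_1+\dots+Y_j|>y\Big)\le C_p\left[n\,\P\big(|Y_1|>y/C_p\big)+\Big(\frac{n\,\E[Y_1^2]}{y^2}\Big)^p\right].
\end{equation}
Let $y\ge a\ge1$ and $n=\lceil(\bar\mu a+1)y\rceil+1$, so that $n\le Cay$. Suppose that the first $n$ partial sums of $T_i(k)-1$ and of each coordinate of $\phi_i(k)-\bar\phi_i$ are at most $y$ in absolute value. Then $N_i(\bar\mu ay)<n$. For $t\le\bar\mu ay$ it follows that $|N_i(t)-t|\le y+1$ and $|\xi_i(t)|\le Cy$. Combining \eqref{eq:noise}, \eqref{eq:residual} and \eqref{eq:FN} with $p=M+1$, we find a constant $C_2\ge1$ such that
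\[
\P\big(\omega(ay)>C_2y\big)\le C\Big(\frac ay\Big)^{M+1}+Ca\sum_i\Big[y\,\P\big(T_i+1>y/C\big)+\E[(T_i-y)^+]\Big].
\]
Multiply by $y^{M-1}$ and integrate over $y\ge a$. The result is at most
\[
Ca^M+Ca\sum_i\E[(T_i+1)^{M+1}]\le Ca^M .
\]
The range $y\le a$ contributes at most $a^M/M$. Replacing $a$ by $C_2a$ and substituting $y/C_2$ for $y$ gives \eqref{eq:omega}. \qed

\subsection{Proof of Theorem~\ref{thm:moment}}\label{subsec:pmoment}
By stationarity, $(X(t)-X(0))/t\to0$ in probability. By \eqref{eq:noise} and the strong law, $\zeta(t)/t\to0$. So the time average of $b(Z(\tau))$ tends to zero in probability. This average lies in the closed convex set $F(0)$, which contains every $F(x)$. Hence $s(0)=0$, and all slow sets are nonempty.

Let $n_0$ be the number of cells, and put $\eta_k=\eta(2C_1)^{-k}$. The speed takes at most $n_0$ values. One of the disjoint intervals $(\eta_k,2C_1\eta_k]$, $1\le k\le n_0+1$, therefore contains none of them. Write $\bar\eta$ for the corresponding $\eta_k$, and set
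\[
K=\K(\bar\eta)=\K(2C_1\bar\eta)\subset\K(\eta),\qquad D(t)=\dist(X(t),K).
\]
Suppose that $D(0)\le\bar\eta t$, and let $x$ be the fluid path from $X(0)$. Apply Lemma~\ref{lmm:fluid}(b) with $y$ a point of $K$ nearest to $X(0)$. It gives $s(x(t))\le2C_1\bar\eta$, so $x(t)\in K$. By \eqref{eq:lip}, $D(t)\le\Lambda\omega(t)$.

Take $t=2y/\bar\eta$ for $y>0$. Since $D(t)$ and $D(0)$ have the same law,
\[
\P(D(0)>y)\le\P(D(0)>2y)+\psi(y),\qquad \psi(y)=\P\big(\Lambda\omega(2y/\bar\eta)>y\big).
\]
Iterating gives $\P(D(0)>y)\le\sum_{k\ge0}\psi(2^ky)$. Therefore
\[
\E[D(0)^M]\le M\sum_{k\ge0}2^{-kM}\int_0^\infty y^{M-1}\psi(y)\,dy\le C\bar\eta^{-M},
\]
by \eqref{eq:omega} with $a=2\Lambda/\bar\eta$. Finally, $\bar\eta\ge(2C_1)^{-n_0-1}\eta$ and $\dist(Z,\K(\eta))\le D(0)+\Delta$. \qed

\subsection{Proof of Lemma~\ref{lmm:workload}}
For small $r$ each $K_m$ is a slow set, and hence a union of cells. On $\sigma_m$, the sign of $n_h'x$ is that of the first nonzero entry of $(n_h'v_J,\dots,n_h'v_{m+1})$, and it is zero if there is no such entry. Consequently,
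\begin{equation}\label{eq:step}
y\in\sigma_m\cap V_m,\quad z\in V_{m-1},\quad v_m'z>0\quad\Longrightarrow\quad y+tz\in\sigma_{m-1}\ \text{ for small }t>0 .
\end{equation}
Start from $y=0$ and take $z=v_J,v_{J-1},\dots$ in turn. Since each cone is a facet of the preceding one, this produces a point of $\sigma_m$ in the relative interior of $K_m$. Thus $\sigma_m\subset K_m$, the cell $\sigma_m$ is open in $V_m$, and $\sigma_{m-1}\subset K_{m-1}\setminus K_m$. Also $F(\sigma_{m-1})\subset F(\sigma_m)$.

Let $y$ and $z$ be as in \eqref{eq:step}, and let $f\in F(\sigma_{m-1})$ and $g\in F(\sigma_m)$. For small $t$, the path $y+tz$ has perturbation $(z-f)t$, and the constant path $y$ has perturbation $-gt$. So \eqref{eq:lip} gives
\begin{equation}\label{eq:transversal}
|z|\le\Lambda\,|z-(f-g)| .
\end{equation}

\paragraph{Existence.} Let $\mathcal D$ be the convex cone generated by $F(\sigma_{m-1})-F(\sigma_m)$. Applying \eqref{eq:transversal} to positive multiples of $z$ shows that $|z|\le\Lambda\dist(z,\mathcal D)$. Every $z\in v_m+V_m$ has $|z|\ge1$. So $v_m$ is at distance at least $1/\Lambda$ from the convex cone $\mathcal D+V_m$. Let $p$ be the projection of $v_m$ on the closure of this cone, and put
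\[
u_m=\frac{v_m-p}{|v_m-p|^2}.
\]
Then $|u_m|\le\Lambda$, $u_m'v_m=1$, and $u_m'x\le0$ on $\mathcal D+V_m$. In particular, $u_m$ is orthogonal to $V_m$, so $u_m-v_m$ is orthogonal to $V_{m-1}$. Moreover $u_m'f\le u_m'g$ for all $f\in F(\sigma_{m-1})$ and $g\in F(\sigma_m)$. As the first set lies in the second, $u_m'f$ is constant on it. This proves \eqref{eq:workload}, and it gives $|\delta_m|\le\Lambda\eps_m/c_0$.

\paragraph{Lower bound on the slack.} Start a fluid path $x$ in $\sigma_{m-1}$. By Lemma~\ref{lmm:fluid}(b) with $y=x(0)$, its speed never exceeds $C_1\eps_m/c_0$. For small $r$ it therefore stays in $K_{m-1}$, and for a short time it stays in $\sigma_{m-1}$. Its average velocity $f$ over that time belongs to $F(\sigma_{m-1})\cap V_{m-1}$. Hence $|f|\ge c_0\eps_m$, and $\delta_m=-v_m'f$ for every workload vector.

Choose $g\in F(\sigma_m)$ of minimal length, so that $|g|=o(\eps_m)$. For $a>\max(\delta_m,0)$, inequality \eqref{eq:transversal} applies to $z=f+av_m$. It gives $|f|-a\le\Lambda(a+|g|)$. Thus
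\[
\max(\delta_m,0)\ge\frac{c_0\eps_m-o(\eps_m)}{1+\Lambda},
\]
which completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:product}}
We first locate the states at which \eqref{eq:workload} applies. Suppose that $h\in\HH$ does not contain $V_m$, and let $k>m$ be the largest index with $n_h'v_k\ne0$. Then $n_h-(n_h'v_k)v_k$ is orthogonal to $V_{k-1}$, so
\[
|n_h'x-(n_h'v_k)\,v_k'x|\le\dist(x,K_{k-1}).
\]
Consider the condition
\begin{equation}\label{eq:good}
v_k'x>A\dist(x,K_{k-1}),
\end{equation}
where $A$ is a large constant that depends only on $\HH$ and the cones. If \eqref{eq:good} holds for all $k>m$, then $x$ is on the same side as $\sigma_m$ of every hyperplane that does not contain $\sigma_m$. Hence $\sigma_m$ lies in the closure of the cell of $x$. For $x\in\X$ and $0\le m\le J$ we obtain
\begin{equation}\label{eq:local}
\text{\eqref{eq:good} for all }k>m\quad\Longrightarrow\quad F(x)\subset F(\sigma_m).
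\end{equation}

Put $Y_m=\delta_mv_m'X(0)$. Since $|v_m'x|\le\dist(x,K_m)$, the bound \eqref{eq:flagmoment} with $M=1$ shows that these variables are tight. Pass to a subsequence along which
\[
(Y_1,\dots,Y_J)\Rightarrow(Y_1^*,\dots,Y_J^*),\qquad u_m\to u_m^*,
\]
and put $\gamma_m=u_m^{*\prime}\Gamma u_m^*>0$. We prove, for $m=J,J-1,\dots,1$, that $Y_m^*$ is exponential with mean $\gamma_m/2$ and independent of $(Y_k^*)_{k>m}$. This implies the weak limit. The convergence of moments then follows from \eqref{eq:flagmoment} by uniform integrability.

Fix $m$, and assume the claim for larger indices. Fix a horizon $T$, write $\delta=\delta_m$, and define
\[
\hat X(t)=\delta X(t/\delta^2),\qquad \hat\zeta(t)=\delta\zeta(t/\delta^2),\qquad 0\le t\le T .
\]
The symbols $O_P$ and $o_P$ refer to $r\to0$ and are uniform in $t\in[0,T]$.

\paragraph{Step 1: the noise.} By the functional central limit theorem for renewal-reward processes, the processes $\delta\xi_i(\cdot/\delta^2)$ converge to independent Brownian motions with covariances $\Gamma_i$. Finite variance implies $x\,\E[(T_i-x)^+]\to0$ as $x\to\infty$. So \eqref{eq:residual}, with $x$ a small multiple of $1/\delta$, gives
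\[
\delta\,\big(R_i(0)\wedge B_i(T/\delta^2)\big)=o_P(1).
\]
The time changes $B_i$ are $\bar\mu$-Lipschitz. By \eqref{eq:noise}, $\hat\zeta=O_P(1)$, and the modulus $w(\kappa)=\sup_{|t-\tau|\le\kappa}|\hat\zeta(t)-\hat\zeta(\tau)|$ satisfies
\begin{equation}\label{eq:modulus}
\lim_{\kappa\to0}\limsup_{r\to0}\P(w(\kappa)>a)=0\qquad\text{for all }a>0 .
\end{equation}

Apply Lemma~\ref{lmm:fluid}(a) with $y$ the point of $K_m$ nearest to $X(0)$. Here $s(y)=o(\delta)$, and $|X(0)-y|=O_P(1/\delta)$ by \eqref{eq:flagmoment}. We obtain
\begin{equation}\label{eq:move}
\hat X(t)-\hat X(0)=O_P(1),\qquad \dist(\hat X(t),K_m)=O_P(1).
\end{equation}
It follows that
\[
\delta^2\sum_i\bar\phi_iB_i(t/\delta^2)=\delta\big(\hat X(t)-\hat X(0)-\hat\zeta(t)\big)=o_P(1).
\]
Time averages of the allocation lie in the compact set $\A$. Assumption~\ref{ass:multi}(b) therefore forces $\delta^2B_i(t/\delta^2)\to\mu_i^*\beta_i^*t$ in probability, and the convergence is uniform by monotonicity. By \eqref{eq:noise} and the random time change theorem, $\hat\zeta$ converges to a Brownian motion with covariance $\Gamma$. The convergence is joint with that of $(Y_k)$. The two limits are independent, because the $\xi_i$ are independent of $X(0)$.

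\paragraph{Step 2: the slower coordinates.} Let $k>m$. Then $\delta_k/\delta\to0$ and $\delta_k/\eps_{k-1}\to0$. So \eqref{eq:move} and \eqref{eq:flagmoment} give
\begin{equation}\label{eq:frozen}
\delta_kv_k'X(t/\delta^2)=Y_k+o_P(1),\qquad \delta_k\dist(X(t/\delta^2),K_{k-1})=o_P(1).
\end{equation}
By induction, $Y_k^*>0$ almost surely. Hence, with probability tending to one, $\hat X(t)$ satisfies \eqref{eq:good} for all $k>m$ and all $t\le T$.

\paragraph{Step 3: the faster coordinates.} We claim that
\begin{equation}\label{eq:ssc}
\theta:=\sup_{t\le T}\dist(\hat X(t),K_{m-1})=o_P(1).
\end{equation}
Fix $\kappa\in(0,T)$. For $t\le\kappa$, apply Lemma~\ref{lmm:fluid}(a) with $y$ the point of $K_{m-1}$ nearest to $X(0)$. Since $s(y)\le C\delta$ and $|X(0)-y|=o_P(1/\delta)$,
\[
\dist(\hat X(t),K_{m-1})\le o_P(1)+C\kappa+\Lambda w(\kappa).
\]
For $t\in[\kappa,T]$, start a fluid path at $X((t-\kappa)/\delta^2)$ and run it for time $\kappa/\delta^2$. By \eqref{eq:move}, its starting point is within $O_P(1/\delta)$ of $K_m$. By Lemma~\ref{lmm:fluid}(b), its final speed is at most
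\[
C_1\big(o(\delta)+O_P(\delta)/\kappa\big)=o_P(\eps_{m-1}).
\]
With probability tending to one, all these fluid paths therefore end in $K_{m-1}$. On that event, \eqref{eq:lip} gives $\dist(\hat X(t),K_{m-1})\le\Lambda w(\kappa)$. Now \eqref{eq:ssc} follows from \eqref{eq:modulus}.

\paragraph{Step 4: reflection.} Write $u_m'\hat X=\hat V+\hat L$, where
\[
\hat V(t)=u_m'\hat X(0)+u_m'\hat\zeta(t)-t,\qquad \hat L(t)=\delta\int_0^{t/\delta^2}\big(u_m'b(Z(\tau))+\delta\big)\,d\tau .
\]
Work on the event of Step 2. By \eqref{eq:local} and \eqref{eq:workload}, the continuous process $\hat L$ is nondecreasing. Its integrand vanishes whenever \eqref{eq:good} also holds for $k=m$. We have $|(u_m-v_m)'\hat X|\le C\theta$ and $v_m'\hat X\ge-\theta$. Thus $u_m'\hat X\ge-C\theta$ at all times, and $\hat L$ grows only when $u_m'\hat X\le C\theta$.

The first fact gives $\hat L(T)\ge\sup_{t\le T}(-\hat V(t))^+-C\theta$. The second, used at times approaching the last point of increase of $\hat L$, gives the matching upper bound. Hence
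\[
u_m'\hat X(T)=\hat V(T)+\sup_{t\le T}(-\hat V(t))^++o_P(1).
\]
Also $u_m'\hat X(0)=Y_m+o_P(1)$ and $Y_m^*\ge0$.

Let $W$ be the reflecting Brownian motion on $\R_+$ with drift $-1$ and variance $\gamma_m$ that starts at $Y_m^*$ and is driven by noise independent of $(Y_k^*)_{k\ge m}$. By Step 1, \eqref{eq:frozen} and \eqref{eq:ssc},
\[
\big(\delta_kv_k'X(T/\delta^2)\big)_{k\ge m}\Rightarrow\big(W(T),(Y_k^*)_{k>m}\big).
\]
By stationarity, the left side has the law of $(Y_k)_{k\ge m}$. So $(Y_k^*)_{k\ge m}$ has the law of $(W(T),(Y_k^*)_{k>m})$ for every $T$. From any starting point, $W(T)$ converges in law as $T\to\infty$ to the exponential distribution with mean $\gamma_m/2$. Conditioning on $(Y_k^*)_{k\ge m}$ and letting $T\to\infty$ completes the induction. \qed

\subsection{Maximum Pressure Policies}
\begin{proof}[Proof of Proposition~\ref{prop:mp}]
Let $\HH$ consist of the coordinate hyperplanes and the hyperplanes orthogonal to the edges of $\C$. A vertex belongs to $\C(x)$ exactly when no edge leaving it increases $x'c$. This gives Assumption~\ref{ass:cone}. Fluid paths exist because $F$ is bounded and upper semicontinuous with compact convex values \citep[Chapter 2]{AubiCell1984}. It remains to prove \eqref{eq:lip}.

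We first show that, for $f\in F(x)$ and $\tilde f\in F(\tilde x)$,
\begin{equation}\label{eq:gallery}
f-\tilde f=-\sum_{h\in\HH}c_hn_h,\qquad\text{with }c_h\,n_h'(x-\tilde x)\ge0\ \text{ for all }h .
\end{equation}
By convexity, we may assume that $\lambda-f$ and $\lambda-\tilde f$ are vertices of $\C$. Choose generic points near $x$ and $\tilde x$ at which these vertices are the unique maximizers. The segment from the second point to the first crosses the hyperplanes one at a time, each at most once. When it crosses $h$ toward the side where $n_h$ is positive, the maximizer changes by a nonnegative multiple of $n_h$. In that case $n_h'x\ge0\ge n_h'\tilde x$. The other direction is symmetric, and summing the changes gives \eqref{eq:gallery}.

Let $\mathcal L$ be the finite family of subspaces spanned by subsets of $\{n_h\}$, including $\{0\}$. Put
\[
a=\min\{\dist(n_h,L):L\in\mathcal L,\ n_h\notin L\},\qquad \kappa=a/5,\qquad \rho_k=\big(1-\kappa^{2(d+1-k)}\big)^{1/2},
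\]
and define a norm by
\[
\|z\|=\max_{L\in\mathcal L}\frac{\dist(z,L)}{\rho_{\dim L}} .
\]
It satisfies $|z|\le\|z\|\le2|z|$.

Let $\|z\|=1$, with the maximum attained at a subspace $L$ of dimension $k<d$. Let $p$ be the projection of $z$ on $L^\perp$. Then $|p|=\rho_k$, the vector $p/\rho_k^2$ is a subgradient of the norm at $z$, and $|z-p|\le\kappa^{d+1-k}$. If $n_h\in L$, then $p'n_h=0$. If $n_h\notin L$, then
\[
\rho_k^2-\frac{(p'n_h)^2}{\dist(n_h,L)^2}=\dist(z,L+\R n_h)^2\le\rho_{k+1}^2,
\]
and so $|p'n_h|\ge a\kappa^{d-k}/2>2\kappa^{d+1-k}$.

Now suppose that $|x-\tilde x-z|\le\kappa^{d+1}$. Then $|x-\tilde x-p|\le2\kappa^{d+1-k}$. For every $n_h\notin L$, the numbers $n_h'(x-\tilde x)$ and $n_h'p$ therefore have the same strict sign. By \eqref{eq:gallery}, $p'(f-\tilde f)\le0$. By scaling, the same conclusion holds for any $z\ne0$ with $|x-\tilde x-z|\le\kappa^{d+1}\|z\|$.

Given two perturbed paths, put $z=(x-\zeta)-(\tilde x-\tilde\zeta)$ and $\alpha=\sup_{\tau\le t}|\zeta(\tau)-\tilde\zeta(\tau)|$. The function $z$ is Lipschitz with derivative $f-\tilde f$. At almost every time, the derivative of $\|z\|$ is the inner product of $f-\tilde f$ with any subgradient. It is therefore nonpositive whenever $\|z\|>\kappa^{-d-1}\alpha$. Hence
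\[
\|z(t)\|\le\max\big(\|z(0)\|,\ \kappa^{-d-1}\alpha\big),
\]
which proves \eqref{eq:lip} with $\Lambda=1+\kappa^{-d-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mp}]
The normal cone $K_m=\{x:\C(x)\supset\G_m\}$ has dimension $J-m$ and is a facet of $K_{m-1}$. We have $s(x)=\dist(\lambda,\C(x))$. By the error bound of \citet{Hoff1952}, the distance from $\lambda\in\C$ to a nonempty proper face is comparable to the largest distance from $\lambda$ to the hyperplane of a facet containing that face.

Let $x\in K_{m-1}\setminus K_m$, with $K_{-1}=\R^d$. Every facet containing $\C(x)$ contains $\G_{m-1}$, and so is at distance $O(\eps_m)$. At least one of them does not contain $\G_m$, and it is at distance $\asymp\eps_m$. This proves Assumption~\ref{ass:multi}(a).

The cell $\sigma_m$ lies in the relative interior of $K_m$, so $F(\sigma_m)=\lambda-\G_m$. For $y\in\sigma_m$ and small $t>0$, the vector $y+tv_m$ exposes $\G_{m-1}$, while $y'c$ is constant on $\G_m$. Thus the maximum of $v_m'c$ over $\G_m$ is attained at every point of $\G_{m-1}$. This is \eqref{eq:workload} with $u_m=v_m$.
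\end{proof}

\subsection{Proof of Theorem~\ref{thm:fifo}}
In this proof, $O(1)$ denotes a quantity bounded by an absolute constant. Let $N(0)=0$, and let $N(t)-N(t_0)$ be the number of detouring jobs that arrive in $(t_0,t]$, minus $(t-t_0)/2$. Let $A_j$ count the arrivals to station $j$. Constant service times give
\begin{equation}\label{eq:lindley}
Z_j(t)=\sup_{t_0\le t}\big\{A_j(t)-A_j(t_0)-(1+r^j)(t-t_0)\big\}+O(1).
\end{equation}

\paragraph{Station 2.} Here $A_2(t)=t+N(t)+O(1)$, and the coin tosses have variance $1/4$. The heavy traffic limit for the maximum of a random walk gives $r^2Z_2(0)\Rightarrow W$. By \eqref{eq:lindley},
\begin{equation}\label{eq:Z2}
|Z_2(t)-Z_2(t_0)|\le2\sup_{t_0\le t_1\le t}|N(t_1)-N(t_0)|+r^2(t-t_0)+O(1).
\end{equation}
In particular, $r^2Z_2(0)-r^2Z_2(-r^{-3})\to0$ in probability. Given the phase, $Z_2(-r^{-3})$ is independent of all later tosses. Setting $\hat N(t)=rN(-t/r^2)$ for $t\ge0$, we obtain
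\begin{equation}\label{eq:joint}
\big(r^2Z_2(0),\hat N\big)\Rightarrow\big(W,\tfrac12\mathcal B\big),
\end{equation}
with $W$ and $\mathcal B$ independent.

\paragraph{Input to station 1.} Let $D=A_2-Z_2$ count the departures from station 2. Let $\tau(t)$ be the arrival time of the last job to leave station 2 by time $t$. Under FIFO, $D(t)=\tau(t)+N(\tau(t))+O(1)$. The count of detouring jobs among these departures is
\[
\tfrac12\tau(t)+N(\tau(t))+O(1)=\tfrac12D(t)+\tfrac12N(\tau(t))+O(1).
\]
The count of direct jobs is $t/2-N(t)+O(1)$. Put $\hat\tau(t)=-r^2\tau(-t/r^2)$. Then \eqref{eq:lindley} gives
\begin{equation}\label{eq:Z1}
rZ_1(0)=\sup_{t\ge0}\Big\{\hat N(t)-\tfrac12\big[\hat N(\hat\tau(t))-\hat N(\hat\tau(0))\big]-t+e(t)\Big\}+O(r),
\end{equation}
where $e(t)=\tfrac r2\,[D(0)-D(-t/r^2)-t/r^2]$. We always have $e(t)\le rt/2+O(r)$. Equality holds if station 2 is busy throughout $[-t/r^2,0]$.

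\paragraph{Passage to the limit.} The second stream supplies a job every two units of time, and station 2 serves at rate at most two. Hence
\[
\hat\tau(0)\le2r^2Z_2(0)+O(r^2),\qquad \hat\tau(t)\le\hat\tau(0)+4t+O(r^2).
\]
On the event $\{\hat\tau(0)\le L\}$ and for small $r$, the expression in braces in \eqref{eq:Z1} is at most
\[
2\sup_{t_1\le L+4t+1}|\hat N(t_1)|-t/2+O(r).
\]
Apply Kolmogorov's inequality on the intervals $[2^kT,2^{k+1}T]$, $k\ge0$. It shows that the probability that this bound is positive for some $t>T$ tends to zero as $T\to\infty$, uniformly in small $r$. Since $\hat\tau(0)$ is tight, it suffices to find the limit of the supremum over $[0,T]$.

By \eqref{eq:Z2}, $r^2Z_2(-t/r^2)=r^2Z_2(0)+o_P(1)$ uniformly on $[0,T]$. As $W>0$, station 2 is busy throughout this window with probability tending to one, and so $e(t)=o_P(1)$. Moreover,
\[
r^2Z_2(-t/r^2)=\hat\tau(t)-t+r\big[\hat N(t)-\hat N(\hat\tau(t))\big]+O(r^2),
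\]
so $\hat\tau(t)=t+r^2Z_2(0)+o_P(1)$ uniformly. Now \eqref{eq:joint}, \eqref{eq:Z1} and the continuous mapping theorem give $(rZ_1(0),r^2Z_2(0))\Rightarrow(H(W),W)$.

\paragraph{Dependence.} In the definition of $H(w)$, the range $t>T$ is negligible as $T\to\infty$, uniformly in $w$. As $w\to0$, the Brownian terms tend to $\frac14\mathcal B(t)$. So $H(w)$ converges in law to an exponential random variable of mean $1/32$. For $w>T$, the two Brownian terms are independent on $[0,T]$, with total variance parameter $5/16$. So as $w\to\infty$, $H(w)$ converges in law to an exponential random variable of mean $5/32$. If $H(W)$ were independent of $W$, the law of $H(w)$ would be the same for almost all $w>0$. The two limits rule this out. \qed

\begin{thebibliography}{99}

\bibitem[Aubin and Cellina(1984)]{AubiCell1984}
J.-P. Aubin and A. Cellina. \emph{Differential Inclusions}. Springer, 1984.

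\bibitem[B\'enilan and Crandall(1981)]{BeniCran1981}
P. B\'enilan and M. G. Crandall. Regularizing effects of homogeneous evolution equations. In \emph{Contributions to Analysis and Geometry}, pages 23--39. Johns Hopkins University Press, 1981.

\bibitem[Bramson(1998)]{Bram1998}
M. Bramson. State space collapse with application to heavy traffic limits for multiclass queueing networks. \emph{Queueing Systems}, 30:89--140, 1998.

\bibitem[Budhiraja and Lee(2009)]{BudhLee2009}
A. Budhiraja and C. Lee. Stationary distribution convergence for generalized Jackson networks in heavy traffic. \emph{Mathematics of Operations Research}, 34:45--56, 2009.

\bibitem[Chen and Yao(2001)]{ChenYao2001}
H. Chen and D. D. Yao. \emph{Fundamentals of Queueing Networks}. Springer, 2001.

\bibitem[Chen et~al.(2025)]{ChenDaiGuan2025}
Z.-Q. Chen, J. G. Dai, and J. Guang. Functional limits of generalized Jackson networks in multi-scale heavy traffic. arXiv:2508.17015, 2025.

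\bibitem[Dai(1995)]{Dai1995}
J. G. Dai. On positive Harris recurrence of multiclass queueing networks: a unified approach via fluid limit models. \emph{Annals of Applied Probability}, 5:49--77, 1995.

\bibitem[Dai et~al.(2023)]{DaiGlynXu2023}
J. G. Dai, P. Glynn, and Y. Xu. Asymptotic product-form steady-state for generalized Jackson networks in multi-scale heavy traffic. arXiv:2304.01499, 2023.

\bibitem[Dai and Harrison(2020)]{DaiHarr2020}
J. G. Dai and J. M. Harrison. \emph{Processing Networks: Fluid Models and Stability}. Cambridge University Press, 2020.

\bibitem[Dai and Huo(2024)]{DaiHuo2024}
J. G. Dai and D. Huo. Asymptotic product-form steady-state for multiclass queueing networks with SBP service policies in multi-scale heavy traffic. arXiv preprint, 2024.

\bibitem[Dai and Lin(2005)]{DaiLin2005}
J. G. Dai and W. Lin. Maximum pressure policies in stochastic processing networks. \emph{Operations Research}, 53:197--218, 2005.

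\bibitem[Dai and Lin(2008)]{DaiLin2008}
J. G. Dai and W. Lin. Asymptotic optimality of maximum pressure policies in stochastic processing networks. \emph{Annals of Applied Probability}, 18:2239--2299, 2008.

\bibitem[Dupuis and Ishii(1991)]{DupuIshi1991}
P. Dupuis and H. Ishii. On Lipschitz continuity of the solution mapping to the Skorokhod problem, with applications. \emph{Stochastics and Stochastics Reports}, 35:31--62, 1991.

\bibitem[Eryilmaz and Srikant(2012)]{EryiSrik2012}
A. Eryilmaz and R. Srikant. Asymptotically tight steady-state queue length bounds implied by drift conditions. \emph{Queueing Systems}, 72:311--359, 2012.

\bibitem[Gamarnik and Zeevi(2006)]{GamaZeev2006}
D. Gamarnik and A. Zeevi. Validity of heavy traffic steady-state approximations in generalized Jackson networks. \emph{Annals of Applied Probability}, 16:56--90, 2006.

\bibitem[Guang et~al.(2024)]{GuanChenDai2024}
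J. Guang, X. Chen, and J. G. Dai. Uniform moment bounds for generalized Jackson networks in multi-scale heavy traffic. arXiv preprint, 2024.

\bibitem[Guang et~al.(2025)]{GuanChenDaiGlyn2025}
J. Guang, X. Chen, J. G. Dai, and P. Glynn. Asymptotic product-form steady-state distribution for semimartingale reflecting Brownian motion in multi-scaling regime. arXiv preprint, 2025.

\bibitem[Hoffman(1952)]{Hoff1952}
A. J. Hoffman. On approximate solutions of systems of linear inequalities. \emph{Journal of Research of the National Bureau of Standards}, 49:263--265, 1952.

\bibitem[Hurtado-Lange and Maguluri(2022)]{HurtMagu2022}
D. Hurtado-Lange and S. T. Maguluri. Heavy-traffic analysis of queueing systems with no complete resource pooling. \emph{Mathematics of Operations Research}, 47:3129--3155, 2022.

\bibitem[Jackson(1957)]{Jack1957}
J. R. Jackson. Networks of waiting lines. \emph{Operations Research}, 5:518--521, 1957.

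\bibitem[Loynes(1962)]{Loyn1962}
R. M. Loynes. The stability of a queue with non-independent inter-arrival and service times. \emph{Proceedings of the Cambridge Philosophical Society}, 58:497--520, 1962.

\bibitem[Maguluri and Srikant(2016)]{MaguSrik2016}
S. T. Maguluri and R. Srikant. Heavy traffic queue length behavior in a switch under the MaxWeight algorithm. \emph{Stochastic Systems}, 6:211--250, 2016.

\bibitem[Nagaev(1979)]{Naga1979}
S. V. Nagaev. Large deviations of sums of independent random variables. \emph{Annals of Probability}, 7:745--789, 1979.

\bibitem[Sharifnassab et~al.(2020)]{SharTsitGole2020}
A. Sharifnassab, J. N. Tsitsiklis, and S. J. Golestani. Fluctuation bounds for the Max-Weight policy with applications to state space collapse. \emph{Stochastic Systems}, 10:223--250, 2020.

\bibitem[Stolyar(2004)]{Stol2004}
A. L. Stolyar. MaxWeight scheduling in a generalized switch: state space collapse and workload minimization in heavy traffic. \emph{Annals of Applied Probability}, 14:1--53, 2004.

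\bibitem[Tassiulas and Ephremides(1992)]{TassEphr1992}
L. Tassiulas and A. Ephremides. Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks. \emph{IEEE Transactions on Automatic Control}, 37:1936--1948, 1992.

\bibitem[Williams(1998)]{Will1998}
R. J. Williams. Diffusion approximations for open multiclass queueing networks: sufficient conditions involving state space collapse. \emph{Queueing Systems}, 30:27--88, 1998.

\end{thebibliography}

\end{document}
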